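# The Gittins Policy in the M/G/1 Queue with Convex Delay Costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Gittins policy minimizes mean holding cost in the M/G/1, provided that a job's holding cost stays fixed while the job waits. Many objectives violate this condition, including the second moment of response time. For such convex delay costs, the standard policy is the generalized $c\mu$ rule, whose guarantee holds only in a heavy-traffic limit.

We prove a guarantee at every load. Suppose each job's holding cost increases with its time in system, at most polynomially fast. Then Gittins, applied to jobs' current holding costs, is within a constant factor of optimal. The constant depends only on the degree of growth. It does not depend on the load, the number of classes, the service time distributions, or the information available to the scheduler, and it holds under batch arrivals. In particular, the generalized $c\mu$ rule is a constant-factor approximation in the multiclass M/M/1. For that queue we also give a variant with a small explicit ratio, which is $e$ for quadratic delay costs.

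## I. Introduction

A long wait is often more than twice as bad as a wait of half the length. One models this by letting a job's holding cost grow with its *age*, the time since it arrived. Equivalently, each job pays a convex function of its response time. Higher moments of response time and of slowdown are objectives of this kind.

When holding costs do not depend on age, M/G/1 scheduling is well understood. Scully and Harchol-Balter [1] prove that the Gittins policy is optimal for a very general job model. Their theorem, like the bandit theory behind it [2], requires that waiting jobs do not change.

Age-dependent costs remove this property. Van Mieghem [3] introduced the generalized $c\mu$ rule for them in 1995 and proved it asymptotically optimal in heavy traffic. Much less is known at a fixed load. A 2026 paper [4] finds the best nondecreasing index policy for a two-class M/M/1, and it leaves open how far that policy is from the true optimum. We know of no earlier constant-factor guarantee at all loads, even for the multiclass M/M/1 with quadratic costs.

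**Table I. Guarantees for single-server holding cost minimization**

| Dependence on age | Model | Guarantee | Source |
|---|---|---|---|
| None | Markov-process jobs | optimal | [1] |
| Increasing | multiclass queue | optimal in heavy traffic | [3] |
| Increasing for one class | two-class M/M/1 | best nondecreasing index policy | [4] |
| Polynomial | known sizes | constant factor, given a faster server | [9] |
| Polynomial growth | Markov-process jobs | **constant factor at all loads** | Theorem V.1 |
| Linear growth | multiclass M/M/1 | **factor $e$ at all loads** | Theorem V.2 |

We show that Gittins loses only a constant factor by ignoring the future growth of holding costs. Our contributions are the following.

- We give a lower bound on the cost of every policy and derive two estimates from it (Section VI).
- We prove that Gittins comes within a constant factor of this bound (Section VII). This also determines the optimal cost up to a constant.
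- We obtain small explicit constants in the multiclass M/M/1 (Section VIII).

## II. History of Scheduling with Convex Delay Costs

Earlier results on age-dependent holding costs each have at least one of four limitations.

1. *Asymptotic regime.* The guarantee holds only in a limit.
2. *No guarantee.* The policy is a heuristic.
3. *Restricted comparison.* The policy is compared only with certain index policies.
4. *Extra speed.* The policy is compared with the optimum for a slower server.

### A. Heavy Traffic

**Prior Result 1.** Van Mieghem [3].
*Model:* Multiclass single-server queue with general arrivals.
*Costs:* Convex in response time.
*Limitation:* 1.

Mandelbaum and Stolyar [5] extend this approach to parallel flexible servers.

### B. Restless Bandits

**Prior Result 2.** Li, Gurushankar, Harchol-Balter, and Scheller-Wolf [6]. See also Aalto [7, 8].
*Model:* Preemptive multiclass M/M/1, scheduled by a Whittle index.
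*Costs:* Convex in response time.
*Limitation:* 2.

**Prior Result 3.** Gurushankar, Li, Harchol-Balter, and Scheller-Wolf [4].
*Model:* Preemptive two-class M/M/1.
*Costs:* Convex for one class and linear for the other.
*Limitation:* 3.

### C. Adversarial Arrivals

**Prior Result 4.** Bansal and Pruhs [9]. See [10, 11] for other cost functions.
*Model:* Preemptive single server with arbitrary arrivals.
*Costs:* Powers of response time or slowdown.
*Limitation:* 4.

With arbitrary arrivals, the extra speed is necessary. No online policy is constant-competitive for the sum of squared response times without it [9]. Our proof must therefore use the randomness of the arrivals.

### D. Ideas We Build On

We take from [1], which builds on [12], the job model and an identity expressing holding cost as an integral of work. The running minimum of a job's index is Weber's prevailing charge [13]. Bounding the cost at one observation time is the "local competitiveness" method of online scheduling. The main new step is a comparison of nested busy periods at several priority levels. It replaces the work decomposition argument of [1], which does not apply when waiting jobs gain priority.

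## III. System Model

### A. Markov-Process Jobs

There is one server of speed 1. It may preempt jobs or share service among them at no cost. The system is empty before time 0.

Batches arrive as a Poisson process of rate $\lambda$, and they are i.i.d. finite lists of jobs. Each job $j$ has an initial state and a function $c_j$, both revealed on arrival. Their joint distribution within a batch is arbitrary. Given these data, jobs' states evolve during service as independent strong Markov processes.

We write $X_j(x)$ for the state of job $j$ after $x$ units of service. The job completes when its process is absorbed, which takes $S_j$ units of service. As in [1], the state represents what the scheduler knows. It could be the remaining service time, the attained service, or a class and phase. We assume

$$\rho=\lambda\,\mathbf E[\text{total service time of a batch}]<1,$$

and we make no other moment assumption.

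### B. Holding Costs

At age $a$ and in state $X$, job $j$ incurs cost at rate $c_j(a)\,\mathsf{hold}(X)$. Fix an integer $p\ge1$. We assume the following.

**(A1)** Each $c_j$ is continuous, nondecreasing, and positive on $(0,\infty)$, and it satisfies $c_j(sa)\le s^pc_j(a)$ for all $s\ge1$.

**(A2)** The factor $\mathsf{hold}$ is positive and finite, and it does not increase during service. It is 0 after completion.

Every nonzero polynomial of degree at most $p$ with nonnegative coefficients satisfies (A1). In the main case, $\mathsf{hold}\equiv1$, a job with response time $T$ pays the convex cost $\int_0^Tc_j(a)\,da$.

Let $H(t)$ be the total holding cost of the jobs present at time $t$. The objective is to minimize the long-run average of $\mathbf E[H(t)]$.

### C. What Does the Scheduler Know?

A policy is *admissible* if it cannot foresee jobs' state transitions. That is, given its information at any stopping time, each job continues as a Markov process from its current state. The policies we compete against may idle and randomize. They may even know all future arrival times, initial states, and cost functions.

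## IV. The Gittins Policy

### A. Index and Priority

The Gittins index of a state $X$ is

$$\mathsf{index}(X)=\sup_\theta\frac{\mathsf{hold}(X)-\mathbf E[\mathsf{hold}(X(\theta))]}{\mathbf E[\theta]},$$

where $\theta$ ranges over positive stopping times of a job started in $X$. Write

$$I_j(x)=\mathsf{index}(X_j(x)),\qquad \gamma_j(x)=\inf_{x'\le x}I_j(x').$$

**Definition IV.1.** The *priority* of job $j$ at age $a$ and attained service $x$ is $c_j(a)I_j(x)$. The *Gittins policy* always serves a job of maximal priority.

This is the policy of [1] with each job's age frozen at its current value. It does not use the arrival rate.

**Example IV.2.** Let $\mathsf{hold}\equiv1$. If service times are exponential with rates $\mu_j$, the priority is $c_j(a)\mu_j$, which is the generalized $c\mu$ rule. If service times are known and the objective is $\mathbf E[T^2]$, the priority is proportional to age divided by remaining service time.

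**Example IV.3.** Suppose service times are unknown and the state is attained service. The $q$th moment of slowdown, for $q\ge1$, corresponds to $c_j(a)=qa^{q-1}$ and $\mathsf{hold}(x)=\mathbf E[S^{-q}\mid S>x]$. This satisfies (A2) when $\mathbf E[S^{-q}]<\infty$.

### B. Technical Foundations

We use two regularity conditions.

**(T1)** As in [1], basic optimal stopping theory applies to the job process, so that Lemma IV.4 below holds. Indices are positive and finite, and $I_j$ is right-continuous with left limits on $[0,S_j)$.

**(T2)** Under Gittins, every bounded time interval splits into finitely many intervals $[\sigma,\sigma')$ with the following properties. On each, a fixed set of jobs of maximal priority shares the whole server, unless the system is empty. At most one of these jobs, the *leader*, has an index that fails to be nonincreasing over $[\sigma,\sigma']$.

Condition (T2) excludes infinitely fast switching. It also excludes sharing between two jobs whose indices are both rising. It permits sharing among jobs with falling indices, as happens under decreasing hazard rates. With suitable tie-breaking, it holds for example when the $c_j$ are piecewise polynomial, $\mathsf{hold}\equiv1$, and jobs have known sizes or are finite-state Markov chains.

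### C. Two Facts about a Single Job

**Lemma IV.4** ([1, Sections VI-E and VII-C]). *For a job started in any state $X$,*

$$\mathbf E\int_0^S\gamma(x)\,dx=\mathsf{hold}(X).$$

In [1] this reads $\mathsf{hold}(X)=\int_0^\infty\mathsf{serve}(X,r)\,r^{-2}dr$. There $\mathsf{serve}(X,r)$ is the mean service until the job completes or its index is at most $1/r$. Substituting $y=1/r$ gives our form.

**Lemma IV.5.** *For a job started in $X$, let $O_y$ be the total service it receives while its index exceeds $y$. Then $\mathbf E[O_y^n]\le n!\,(\mathsf{hold}(X)/y)^n$ for all integers $n\ge1$.*

*Proof.* Fix $y'<y$. From any state $X'$, let $\theta$ be the service until the job completes or its index is at most $y'$. The running minimum of the index is at least $y'$ before $\theta$, and it starts afresh at $\theta$. Applying Lemma IV.4 at both ends gives

$$y'\,\mathbf E[\theta]\le\mathsf{hold}(X')-\mathbf E[\mathsf{hold}(X(\theta))].$$

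Apply this to the successive stretches that begin when the index exceeds $y$ and end when it is at most $y'$. By (T1), these stretches cover all service counted by $O_y$. By (A2), their decrements of $\mathsf{hold}$ sum to at most $\mathsf{hold}(X)$. Letting $y'\uparrow y$ proves the case $n=1$.

For larger $n$ we use Kac's moment argument. Write $O_y^n=n\int\mathbf 1(I(x)>y)\,O_y(x)^{n-1}dx$, where $O_y(x)$ counts only service after $x$. The claim follows from the Markov property, (A2), and induction. ∎

## V. Scope of Gittins's Near-Optimality

Section VI defines a quantity $\mathcal L\in[0,\infty]$ that does not depend on the policy.

**Theorem V.1.** *There is a constant $C_p$, depending only on $p$, such that for every horizon $\bar t>0$ and every admissible policy $\pi$,*

$$\frac1{\bar t}\int_0^{\bar t}\mathbf E[H^{\mathrm{Gittins}}(t)]\,dt\;\le\;C_p\,\mathcal L\;\le\;C_p\liminf_{t\to\infty}\mathbf E[H^\pi(t)].$$

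In particular, Gittins has finite mean cost whenever any policy does. When jobs have known sizes and deterministic dynamics, every offline schedule is admissible. Gittins is then within a constant factor of the offline optimum, which is impossible under adversarial arrivals [9].

Our constant $C_p$ is large, and we have not optimized it. For the model of [4, 6], a variant of Gittins has a small ratio.

**Theorem V.2.** *Suppose jobs arrive singly, have exponential service times with known rates, and have $\mathsf{hold}\equiv1$. Let $M>1$. The index policy of Section VIII satisfies, for all $t$,*

$$\mathbf E[H(t)]\le\frac{M^p-1}{(1-1/M)^p\,\ln(M^p)}\;\mathcal L.$$

*The ratio is $e$ when $p=1$ and $M=e$. It is at most $4^{p+1}$ when $M=2$.*

The second bound gives a 4-approximation for the weighted $\ell_{p+1}$ norm of response time, for every $p$.

**Example V.3 (the constant must depend on $p$).** Let each batch consist of two jobs of known size 1, with $c_1(a)=a^p$ and $c_2(a)=1$. For an isolated batch, Gittins serves job 2 first and pays more than $2^{p+1}/(p+1)$. The opposite order pays $2+1/(p+1)$. Letting $\lambda\to0$ shows that $C_p\ge2^{p+1}/(2p+3)$. So Gittins has no bounded ratio without a growth condition.

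## VI. A Lower Bound for All Policies

We define $\mathcal L$ and show that it bounds the cost of every policy. We then show that it accounts for two kinds of unusual arrivals: a single large batch, and an excess of many small ones.

Throughout, $\lesssim$ hides constants depending only on $p$. We set $k=p+2$. Sums over $z$ range over all integer powers of 2.

### A. Work above a Priority Level

A *piece* of work is a pair $(j,x)$ with $0\le x<S_j$. We write $|\cdot|$ for the Lebesgue measure of a set of pieces, summed over jobs. For a batch, an age $a$, and a level $g>0$, let

$$B_g(a)=\big|\{(j,x):c_j(a)\gamma_j(x)>g\}\big|,\qquad B_g^+(a)=\big|\{(j,x):c_j(a)I_j(x)>g\}\big|.$$

Both are nondecreasing in $a$ and nonincreasing in $g$, and $B_g\le B_g^+$.

Fix an observation time $t$. Ages are measured at time $t$, even for jobs that have left. For convenience, extend the arrival process to negative times with fictitious batches that never enter the queue.

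**Definition VI.1.** Let $Z_g(u)$ be the sum of $B_g(a)$ over all batches whose age $a$ is at most $u$. Define

$$L(g)=\mathbf E\Big[\sup_{u\ge0}\big(Z_g(u)-u\big)\Big],\qquad\mathcal L=\int_0^\infty L(g)\,dg.$$

**Definition VI.2.** Let each job $j$ present at time $t$ have age $a_j$ and attained service $x_j$. The *$g$-work* $W(g)$ is the measure of these jobs' pieces $(j,x)$ such that $x\ge x_j$ and $c_j(a_j)\inf_{[x_j,x]}I_j>g$.

This is the $r$-work of [1], with $r=1/g$ and with ages frozen at time $t$.

**Lemma VI.3.** *Under every admissible policy,*

$$H(t)=\mathbf E\Big[\int_0^\infty W(g)\,dg\;\Big|\;\text{information at time }t\Big],\tag{1}$$

*and $\liminf_{t\to\infty}\mathbf E[H(t)]\ge\mathcal L$.*

*Proof.* Equation (1) is Lemma IV.4 applied to each job present. For $u\le t$, every unserved piece counted by $Z_g(u)$ is also counted by $W(g)$, and at most $u$ units of these pieces have been served. Hence $W(g)\ge\sup_{u\le t}(Z_g(u)-u)$. Now use monotone convergence. ∎

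### B. Slack

Let $\rho_g(a)=\lambda\mathbf E[B_g(a)]$. The *slack* at level $g$ is

$$m_g(u)=u-\mathbf E[Z_g(u)]=\int_0^u\big(1-\rho_g(a)\big)\,da.$$

It is concave and strictly increasing in $u$, nondecreasing in $g$, and between $(1-\rho)u$ and $u$.

For $s>0$, write $\bar s=\min(1,s)^p$. By (A1), $c_j(sa)\ge\bar s\,c_j(a)$. Therefore

$$B_{\bar sg}(sa)\ge B_g(a),\qquad m_{\bar sg}(su)\le s\,m_g(u).\tag{2}$$

So an excess of work that is small relative to the slack at one level is large relative to the slack at a lower level and a shorter time scale.

**Lemma VI.4.** $L(g)\ge\lambda\int_0^\infty\mathbf E\big[(B_g(a)-m_g(a))^+\big]\,da.$

*Proof.* Drop the subscript $g$. Let $R(u)=Z(u)-u$ and $\Delta(u)=\sup_{v\le u}R(v)-R(u)$. Put $q_x(u)=\mathbf P(\Delta(u)\le x)$. The process $R$ has independent increments and tends to $-\infty$. A batch of age $a$ raises its running maximum by $(B(a)-\Delta(a-))^+$. Hence

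$$L=\lambda\int_0^\infty\!\!\int_0^\infty\mathbf P(B(a)>x)\,q_x(a)\,da\,dx.\tag{3}$$

We bound $\int q_x$ by a last-passage argument in the style of Beneš [14]. Let $\Theta$ be the set of $u$ such that $R(v)\le R(u)$ for all $v\ge u$. For each $y\in(0,x)$, the last time $R$ equals $\sup R-y$ lies in $\Theta$ and has $\Delta=y$. Since $R$ has slope $-1$ between jumps, the set $\Theta\cap\{\Delta\le x\}$ has measure at least $x$.

The event $\{u\in\Theta\}$ is independent of $\Delta(u)$. After $u$, the increments of $Z$ dominate those of a compound Poisson process of mean rate $\rho(u)$. By the ballot theorem [15], such a process stays below the line of slope 1 with probability $1-\rho(u)$. So $\mathbf P(u\in\Theta)\le1-\rho(u)$, and

$$x\le\int_0^\infty(1-\rho(u))\,q_x(u)\,du\le m\Big(\int_0^\infty q_x(u)\,du\Big).$$

The last step holds because $q_x\le1$ and $1-\rho(u)$ is nonincreasing.

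Thus $\int q_x\ge m^{-1}(x)$. Since $\mathbf P(B(a)>x)$ is nondecreasing in $a$, the inner integral in (3) is at least $\int_0^{m^{-1}(x)}\mathbf P(B(a)>x)\,da$. Integrating over $x$ finishes the proof. ∎

### C. Large Batches

Let $\psi(x)=\min(x,x^{k+1})$, and define

$$\Psi(b,z)=\lambda\int_0^{m_b^{-1}(z)}\mathbf E\big[\psi(B_b^+(a)/z)\big]\,da,$$

$$J(\theta)=\lambda\int_0^\infty\!\!\int_0^\infty\mathbf E\big[B_b^+(a)\,\mathbf 1\big(B_b^+(a)\ge\theta\,m_b(a)\big)\big]\,da\,db.$$

**Lemma VI.5.** *We have $\int_0^\infty\sum_zz\,\Psi(b,z)\,db\lesssim\mathcal L$. For $0<\theta\le1$, we have $J(\theta)\lesssim\theta^{-k}\mathcal L$.*

*Proof.* We first replace $B^+$ by

$$Y_b(a)=\frac1b\int_0^bB_g(a)\,dg=\sum_j\int_0^{S_j}\min\Big(1,\frac{c_j(a)\gamma_j(x)}b\Big)dx.$$

Let $\theta_j$ be the service until job $j$ completes or its index is at most $b/c_j(a)$. Condition on the batch's initial data and on each job's path up to $\theta_j$. By Lemma IV.4, the conditional mean of $Y_b(a)$ is

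$$\bar Y=\sum_j\big(\theta_j+c_j(a)\,\mathsf{hold}(X_j(\theta_j))/b\big).$$

By Lemma IV.5 and Minkowski's inequality, the conditional $L^{k+1}$ norm of $B_b^+(a)$ is at most $(k+1)\bar Y$. So the conditional mean of $\psi(B_b^+(a)/z)$ is $\lesssim\psi(\bar Y/z)$. The function $\psi$ is within a factor $k+1$ of a convex function, so Jensen's inequality gives

$$\mathbf E[\psi(B_b^+(a)/z)]\lesssim\mathbf E[\psi(Y_b(a)/z)].\tag{4}$$

Next let $\Phi(a)=\int_0^\infty(B_g(a)-m_g(a))^+dg$. Lemma VI.4 gives $\lambda\int\mathbf E[\Phi(a)]\,da\le\mathcal L$. By (2), for all $s,b>0$,

$$\Phi(sa)\ge\bar s\int_0^b\big(B_g(a)-s\,m_g(a)\big)dg\ge\bar s\,b\,\big(Y_b(a)-s\,m_b(a)\big).$$

For $s$ a power of 2, let $E_s(a)=\{b:2s\le Y_b(a)/m_b(a)<4s\}$. If $b\in E_s(a)$, then

$$\int_{E_s(a)\cap(0,b]}Y_{b'}(a)\,db'\le4s\,b\,m_b(a)\le4\Phi(sa)/\bar s.$$

Take the supremum over such $b$ and integrate over $a$. This gives

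$$\lambda\int_0^\infty\mathbf E\Big[\int_{E_s(a)}Y_b(a)\,db\Big]da\le\frac{4\mathcal L}{s\bar s}.\tag{5}$$

For $b\in E_s(a)$, the sum $\sum_{z\ge m_b(a)}z\,\psi(Y_b(a)/z)$ is $\lesssim s^kY_b(a)$ if $s\le1$. It is $\lesssim(1+\log s)Y_b(a)$ if $s>1$. By (4) and (5),

$$\int_0^\infty\sum_zz\,\Psi(b,z)\,db\lesssim\mathcal L\Big(\sum_{s\le1}s^{k-p-1}+\sum_{s>1}\frac{1+\log s}s\Big)\lesssim\mathcal L.$$

For the bound on $J$, keep only the term with $m_b(a)\le z<2m_b(a)$. If $B_b^+(a)\ge\theta m_b(a)$, then $z\,\psi(B_b^+(a)/z)\ge(\theta/2)^kB_b^+(a)$. ∎

### D. Fluctuations

**Definition VI.6.** Fix $b$ and $z$, and let $\bar a=m_b^{-1}(z)$.

- A piece $(j,x)$ is *eligible* if its job has age $a\le\bar a$ and $c_j(a)I_j(x)>b$.
- A *family* is a collection $F(v)$, $v\ge0$, of sets of eligible pieces that is increasing in $v$ or decreasing in $v$. Whether a piece belongs to $F(v)$ must be determined by the piece, its own batch, and that batch's age.
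- A *$(b,z)$-deviation* is an average, with deterministic weights, of variables of the form $\sup_v\big||F(v)|-\mathbf E|F(v)|\big|$.

Deviations depend on the arrivals and the jobs' state paths, but not on the schedule.

**Lemma VI.7.** *For each $b$ and $z$, let $D_{b,z}$ be a $(b,z)$-deviation. For $0<\theta\le1$,*

$$\int_0^\infty\sum_zz\,\mathbf P(D_{b,z}\ge\theta z)\,db\lesssim\theta^{-2k}\mathcal L.$$

*Proof.* Fix $b$ and $z$. Abbreviate $B=B_b(a)$, $B^+=B_b^+(a)$, and $\Psi=\Psi(b,z)$. Let

$$\nu=\min\Big(1,\ \frac\lambda{z^2}\int_0^{\bar a}\mathbf E\big[(B^+)^2\,\mathbf 1(B^+\le z)\big]da\Big).$$

*Step 1: $\mathbf P(D_{b,z}\ge\theta z)\lesssim\theta^{-2k}(\nu^k+\Psi)$.* We may assume $\nu<1$. Batches with $B^+>z$ contribute at most $2z\Psi$ to the deviation in expectation, so Markov's inequality handles them.

For the other batches, consider one family. Subtracting an independent copy replaces the centered sum by $\sum_i\pm f_i(v)$. This sum is over a Poisson process of twice the rate, and the signs are independent. Each $f_i(v)$ lies in $[0,B_i^+]$, and all the $f_i$ are monotone in the same direction.

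Condition on the batches and put $\Sigma^2=\sum_i(B_i^+)^2$. Monotonicity gives

$$\sum_i(f_i(v)-f_i(v'))^2\le\Big|\sum_iB_i^+f_i(v)-\sum_iB_i^+f_i(v')\Big|.$$

Both sums on the right lie in $[0,\Sigma^2]$. So the vectors $(f_i(v))_i$ can be covered by $1+\Sigma^2/r^2$ Euclidean balls of radius $r$. By Dudley's entropy bound for sub-Gaussian processes [16], the supremum has conditional $L^{2k}$ norm

$$\lesssim\Sigma+\int_0^\Sigma\sqrt{\log(1+\Sigma^2/r^2)}\,dr\lesssim\Sigma.$$

Rosenthal's inequality [17] for a nonnegative Poisson sum states that $\mathbf E[(\sum\xi_i)^k]\lesssim(\mathbf E\sum\xi_i)^k+\mathbf E\sum\xi_i^k$. It gives $\mathbf E[\Sigma^{2k}]\lesssim z^{2k}(\nu^k+\Psi)$. This moment bound survives averaging over families, and Markov's inequality completes the step.

*Step 2: bounding $\nu$.* Assume $\nu>0$. Let $s=2^{-i}$ be the largest power of 2 with $s\le\nu/132$.

Suppose batches with $sz<B^+\le z$ contribute at least $\nu/2$ to the normalized integral defining $\nu$. Then $\nu\le2s^{1-k}\Psi$, so $\nu^k\lesssim\Psi$.

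Otherwise,

$$\lambda\int_0^{\bar a}\mathbf E\big[(B^+)^2\mathbf 1(B^+\le sz)\big]da\ge66sz^2.$$

When $B^+\le sz$, we have $(B^+)^2\le B^2+2sz(B^+-B)$. Also $\lambda\int_0^{\bar a}\mathbf E[B^+-B]\,da\le m_b(\bar a)=z$. Hence

$$\lambda\int_0^{\bar a}\mathbf E\big[B^2\mathbf 1(B\le sz)\big]da\ge64sz^2.$$

Let $\tilde Z$ be the sum of $B_b(a/s)$ over batches of age $a\le s\bar a$. By (2), $\tilde Z\le Z_{s^pb}(s\bar a)$. Its mean is $s\bar a-sz$.

Consider the centered sum of those terms of $\tilde Z$ that are at most $sz$. It has variance $\sigma^2\ge64(sz)^2$ and fourth moment at most $3\sigma^4+(sz)^2\sigma^2\le4\sigma^4$. By Hölder's inequality, its mean absolute value is at least $\sigma/2\ge4sz$. Adding the independent centered remainder cannot reduce the mean absolute value. Therefore

$$L(s^pb)\ge\mathbf E[(\tilde Z-s\bar a)^+]\ge\tfrac12\mathbf E|\tilde Z-\mathbf E\tilde Z|-sz\ge sz.$$

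In both cases,

$$\nu^k\lesssim\Psi+\sum_{i\ge0}2^{-ik}\,\mathbf 1\big(z\le2^iL(2^{-ip}b)\big).$$

Multiply by $z$, sum over $z$, and integrate over $b$. Lemma VI.5 handles $\Psi$. The remaining terms total at most $\sum_i2^{-ik}2^{i+1}2^{ip}\mathcal L=4\mathcal L$. ∎

## VII. Proving Gittins's Near-Optimality

The proof of Theorem V.1 has four steps.

- We show that service raises the priorities of only a few jobs by much (Section VII-B).
- We show that a long busy period at a high level requires a large deviation or one large job (Section VII-C).
- We bound the contribution of single jobs (Section VII-D).
- We integrate over levels (Section VII-E).

### A. Nested Busy Periods

Fix a sample path of Gittins and a time $t$ at which no batch arrives. Square brackets denote clock time, so job $j$ has priority $c_j[s]\,I_j[s]$ at time $s$. As before, $a_j$ is its age at time $t$.

Let $G(s)$ be the maximal priority at time $s$, or 0 if the system is empty. It is right-continuous. For $h>0$, put

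$$t_h=\sup\{s\le t:G(s)\le h\},\qquad u(h)=t-t_h.$$

Throughout $(t_h,t]$, the server works on jobs of priority above $h$. If job $j$ arrived before $t_h$ and is present at $t_h$, then

$$c_j[t_h]\,\min\{I_j[t_h],\,I_j[t_h-]\}\le h.\tag{6}$$

We will bound the quantity

$$w(g)=W(g)+m_{g/2}(u(g)).$$

It is bounded in $g$ and vanishes for $g\ge G(t)$, so $\int w(g)\,dg<\infty$.

We use the constants

$$K=2^p,\quad\Lambda=16K^2,\quad\varepsilon=\frac1{24\Lambda},\quad N=\log_2(\Lambda\varepsilon^{-p}),\quad\delta=\frac\varepsilon{2N+1}.$$

With each level $g$ we associate four lower levels:

$$g_1=\frac g{4K},\qquad g_2=\frac g{8K^2},\qquad b=\frac{g_2}2,\qquad g_3=\varepsilon^pb.$$

Note that $\log_2(g/g_3)=N$. In Sections VII-B and VII-C we fix $g<G(t)$.

### B. Priority Gained through Service

A job's index can rise during service. The next lemma shows that all jobs share one budget for the gains that matter at time $t$.

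**Lemma VII.1.** *There are numbers $\beta_j\ge0$ with $\sum_j\beta_j\le N$ such that the following holds. Let $h\in[g_3,g]$, and suppose job $j$ has priority at least $h$ at some time $s\in[t_h,t]$. Then*

$$c_j[s]\,I_j[r]\ge h\,2^{-\beta_j}$$

*at every time $r\in[t_{g_3},s]$ at which $j$ is present.*

*Proof.* Let $\varphi(\sigma)=\min(g,\inf_{[\sigma,t]}G)$. On $[t_{g_3},t]$, this function is nondecreasing and takes values in $[g_3,g]$. Split that interval as in (T2). Let $\beta_j$ be the total increase of $\log_2\varphi$ over the intervals that $j$ leads. Then $\sum_j\beta_j\le N$.

Refine the partition so that $r$ and $s$ are endpoints, keeping the same leaders. For $\sigma\in[r,s]$, let

$$y(\sigma)=\min\Big(h/c_j[s],\ \inf_{[\sigma,s]}I_j[\cdot]\Big).$$

Then $y(s)=h/c_j[s]$. Also $\varphi(\sigma)\ge c_j[\sigma]\,y(\sigma)$, because $G$ is at least $j$'s priority on $[\sigma,s]$ and at least $h$ on $[s,t]$.

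Suppose $y(\sigma)<y(\sigma')$ for an interval $[\sigma,\sigma')$ of the partition. Then $j$'s index is not nonincreasing on $[\sigma,\sigma']$, so $j$ is the leader and $G$ equals its priority on $[\sigma,\sigma')$. Moreover, $y(\sigma)$ is the infimum of its index on that interval. Hence $\varphi(\sigma)\le c_j[\sigma']\,y(\sigma)$, which gives

$$\frac{y(\sigma)}{y(\sigma')}\ge\frac{\varphi(\sigma)}{\varphi(\sigma')}.$$

Multiplying over these intervals yields $I_j[r]\ge y(r)\ge2^{-\beta_j}y(s)$. ∎

### C. Balancing Work across Two Busy Periods

During $(t_g,t]$, work of priority somewhat below $g$ accumulates without being served. The server nevertheless stays busy. We show that this requires an excess of work comparable to the slack.

For $h\in[g_1,2g_1]$, call a piece *$h$-used* if it is served during $(t_h,t]$ or is counted by $W(g)$. The $h$-used pieces have total measure $u(h)+W(g)$, and each of them is $g_1$-used.

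Let $V_j$ be the measure of job $j$'s $g_1$-used pieces, and let $V(g)=\max_jV_j$. For $g\ge G(t)$, set $V(g)=0$.

**Lemma VII.2.** *For each $g$ and $z$ there is a $(b,z)$-deviation $D_{b,z}$ such that, whenever $z\ge2w(g_2)$,*

$$\tfrac12w(g)\le\varepsilon z+8D_{b,z}+(2N+1)V(g).$$

*Proof.* Let $\bar a=m_b^{-1}(z)$. By concavity, $m_b(2u(g_2))\le2w(g_2)\le z$. So $\bar a\ge2u(g_2)$.

For a piece $(j,x)$, let $Q(v)=c_j(a_j-v)\gamma_j(x)$ if $v<a_j$, and let $Q(v)=0$ otherwise. This is nonincreasing in $v$ and does not depend on the schedule. Among eligible pieces, define four families:

$$\begin{aligned}F_1(v)&=\{Q(v)>h\},&F_2(v)&=\{Q(v)\le h,\ Q(0)>g/2\},\\F_3(v)&=\{Q(v)\le g_3,\ a_j\le v+\varepsilon\bar a\},&F_4(v)&=\{a_j\le v\}.\end{aligned}$$

Let $D_{b,z}$ be their deviation, averaged over the four families and over $\log_2(h/g_1)$ uniform on $[0,1]$.

*Step 1: setting aside a few jobs.* Call job $j$ *exceptional* if $\beta_j\ge1$ or if its index jumps upward at time $t_{g_3}$. By Lemma VII.1 and (T2), there are at most $N+1$ exceptional jobs. Their used pieces have measure at most $(N+1)V(g)$.

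*Step 2: all other used pieces are eligible.* Let $(j,x)$ be an $h$-used piece of a job that is not exceptional. Let $s$ be the time at which it is served, or $s=t$ if it is counted by $W(g)$. Clearly $c_j(a_j)I_j(x)>b$. By Lemma VII.1,

$$c_j(a_j)\,I_j[r]\ge h/2\ge Kg_2\tag{7}$$

whenever $r\in[t_{g_3},s]$ and $j$ is present at time $r$.

Suppose $j$ arrived before $t_{g_2}$. Comparing (6) with (7) shows that $c_j$ grows by a factor of at least $K$ between $t_{g_2}$ and $t$. (If $t_{g_2}=t_{g_3}$, this uses the fact that $j$'s index has no upward jump there.) By (A1), the job's age at least doubles over this period, so $a_j\le2u(g_2)\le\bar a$. The same bound is immediate if $j$ arrived later. Thus the piece is eligible.

*Step 3: classifying these pieces.* Suppose first that $j$ arrived before $t_{g_3}$. Then (6) gives $Q(u(g_3))\le g_3$. By (6) and (7), $c_j$ grows by a factor of at least $\varepsilon^{-p}$ between $t_{g_3}$ and $t$. So the job's age at $t_{g_3}$ is at most $\varepsilon a_j\le\varepsilon\bar a$. The piece therefore lies in

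$$A_0=F_3(u(g_3))\setminus F_4(u(g_3)).$$

Suppose instead that $j$ arrived at or after $t_{g_3}$. Then Lemma VII.1 applies to its whole history, and hence to $\gamma_j(x)$. Ignoring a null set of pieces, we obtain the following.

- In all cases, $Q(u(h))\le h$, by (6).
- If the piece is served by time $t_g$, then $Q(u(g))\ge h2^{-\beta_j}$.
- Otherwise, the lemma at level $g$ gives $Q(0)\ge g2^{-\beta_j}>g/2$.

So the piece lies in one of the sets

$$A_1=F_1(u(g))\setminus F_1(u(h)),\qquad A_2=F_2(u(g)),$$

$$A_3=\{h\text{-used pieces with }h2^{-\beta_j}\le Q(u(g))\le h\}.$$

*Step 4: mean sizes.* We compute means for deterministic arguments. The suprema in $D_{b,z}$ then let us substitute the random ones.

Pieces of $F_3(v)\setminus F_4(v)$ have $0<a_j-v\le\varepsilon\bar a$ and are not counted by $B_{g_3}(a_j-v)$. By (2),

$$\mathbf E|F_3(v)\setminus F_4(v)|\le m_{g_3}(\varepsilon\bar a)\le\varepsilon m_b(\bar a)=\varepsilon z.$$

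For a given piece, let $d(h)=\sup\{a\ge0:c_j(a)\gamma_j(x)\le h\}$, with $\sup\emptyset=0$. Then $Q(v)>h$ exactly when $a_j>v+d(h)$. For $v\le v'$, the piece can lie in $F_1(v)\setminus F_1(v')$ only for ages in an interval of length $v'-v$. Since $\rho<1$,

$$\mathbf E|F_1(v)\setminus F_1(v')|\le v'-v.$$

A piece lies in $F_2(v)$ only if $d(g/2)<a_j\le v+d(h)$. Since $g/2\ge Kh$, (A1) gives $d(g/2)\ge2d(h)$. So this interval of ages has length at most

$$\big(v-\tfrac12d(g/2)\big)^+\le\tfrac12v+\tfrac12\big(v-d(g/2)\big)^+.$$

Integrating over pieces gives

$$\mathbf E|F_2(v)|\le\tfrac12v+\tfrac12\mathbf E[Z_{g/2}(v)]=v-\tfrac12m_{g/2}(v).$$

*Step 5: averaging over $h$.* A given piece of job $j$ belongs to $A_3$ only when $\log_2h$ lies in an interval of length $\beta_j$. So the average of $|A_3|$ is at most $\sum_j\beta_jV_j\le NV(g)$.

Count the $h$-used pieces using Steps 1–4. Apart from deviations,

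$$u(h)+W(g)\le\varepsilon z+\big(u(h)-u(g)\big)+\big(u(g)-\tfrac12m_{g/2}(u(g))\big)+|A_3|+(N+1)V(g).$$

The deviation of $F_1$ enters twice and each of the others enters once, so their total averages to at most $8D_{b,z}$. The terms $u(h)$ and $u(g)$ cancel. Averaging over $h$ gives the lemma. ∎

### D. The Contribution of Single Jobs

Define

$$U(t)=\int_0^\infty V(g)\,\mathbf 1\big(V(g)\ge\delta\,m_b(u(g_2))\big)\,dg.$$

The job attaining $V(g)$ may be far older than the busy periods we are examining. We charge part of such a job's contribution to the cost it has already paid.

**Lemma VII.3.** *Let $0<\eta\le1/4$. There is a constant $C(p,\eta)$ such that for every stopping time $\tau\le\bar t$,*

$$\mathbf E\int_0^\tau U(t)\,dt\le96K^4\eta\;\mathbf E\int_0^\tau H(t)\,dt+C(p,\eta)\,\bar t\,\mathcal L.$$

*Proof.* Consider a pair $(t,g)$ at which the integrand of $U(t)$ is positive, and let job $j$ attain $V(g)$.

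*Young jobs.* Suppose $a_j\le u(g_2)/\eta$. By concavity of $m_b$, the job's batch satisfies $B_b^+(a_j)\ge V(g)\ge\delta\eta\,m_b(a_j)$. Since $g=\Lambda b$, such jobs contribute at most $\Lambda J(\delta\eta)$ to $\mathbf E[U(t)]$. Lemma VI.5 bounds this.

*Old jobs.* Suppose $a_j>u(g_2)/\eta$, and let $y=g_1/c_j(a_j)$. A *$y$-run* of job $j$ is a maximal open interval of attained service on which $I_j>y$. Up to endpoints, the job's $g_1$-used pieces lie in a single $y$-run $\mathcal R$. Let $s\le t$ be the time at which the job first reaches the left endpoint of $\mathcal R$.

The job's age at $t_{g_2}$ is at least $a_j/2$. By (6), its index at or just before $t_{g_2}$ is at most $Kg_2/c_j(a_j)=y/2$. Therefore $s\ge t_{g_2}$.

Let $A$ be the power of 2 such that the job's age at time $s$ lies in $[A,2A)$. Then $A\le a_j\le4A$ and $t-s\le4\eta A$. Define

$$\mu(y)=\delta\,m_{c_j(A)y/(4K)}(4\eta A).$$

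We have $|\mathcal R|\ge\delta m_b(t-s)$ and $b=c_j(a_j)y/(4K)\ge c_j(A)y/(4K)$. Concavity of the slack therefore gives

$$0\le t-s\le4\eta A\,\min\big(1,|\mathcal R|/\mu(y)\big).$$

For each job, change variables from $g$ to $y$, using $dg=4Kc_j(a_j)\,dy\le4K^3c_j(A)\,dy$. Then integrate over $t$ and sum over runs. The old jobs' contribution to $\int_0^\tau U(t)\,dt$ is at most

$$\sum_{j,A}16K^3\eta\,A\,c_j(A)\int_0^\infty O_y\min\big(1,O_y/\mu(y)\big)\,dy.\tag{8}$$

Here the sum is over pairs such that $j$ is present at age $A$ and reaches that age by time $\tau$. The variable $O_y$ is the job's remaining service at index above $y$, measured from age $A$. We split the integrand using

$$O_y\min(1,O_y/\mu)\le\min(\mu,O_y^2/\mu)+O_y\mathbf 1(O_y>\mu).\tag{9}$$

*First term of (9).* Condition on the history up to the time at which $j$ reaches age $A$. This history determines whether $(j,A)$ appears in (8). Let $\chi$ be the job's value of $\mathsf{hold}$ at that time. By Lemma IV.5, the conditional mean of the integral of the first term is at most

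$$\int_0^\infty\min\Big(\mu(y),\frac{2\chi^2}{y^2\mu(y)}\Big)dy\le3\chi.$$

To see the last bound, split at $y^*=\sup\{y:y\mu(y)\le\chi\}$. Since $\mu$ is nondecreasing, it is at most $\chi/y^*$ below $y^*$ and at least $\chi/y^*$ above $y^*$.

By (A1) and (A2), the job paid at least $Ac_j(A)\chi/(2K)$ between ages $A/2$ and $A$. These age intervals are disjoint. So the first term contributes at most $96K^4\eta\,\mathbf E\int_0^\tau H(t)\,dt$.

*Second term of (9).* For $a\in[2\eta A,4\eta A]$, put $b'=c_j(a)y/(4K)$. Then $O_y$ is at most job $j$'s share of $B_{b'}^+(a)$. Also $\mu(y)\ge\delta m_{b'}(a)$ and $c_j(A)\le(2\eta)^{-p}c_j(a)$.

Change variables from $y$ to $b'$ and average over $a$. Then sum over all $A$ and all jobs arriving by time $\bar t$. The expected contribution is at most $32K^4(2\eta)^{-p}\,\bar t\,J(\delta)$. Lemma VI.5 finishes the proof. ∎

### E. Integrating over Levels

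*Proof of Theorem V.1.* The second inequality is Lemma VI.3. For the first, assume $\mathcal L<\infty$. We claim that for every $g$,

$$w(g)\le\frac{w(g_2)}\Lambda+\sum_zz\,\mathbf 1\big(8D_{b,z}\ge\varepsilon z\big)+\frac{V(g)}\delta\,\mathbf 1\big(V(g)\ge\delta m_b(u(g_2))\big).\tag{10}$$

This is clear if $w(g)\le w(g_2)/\Lambda$. Otherwise, choose the power of 2 with $2\Lambda w(g)\le z<4\Lambda w(g)$. Then $z\ge2w(g_2)$ and $\frac12w(g)>3\varepsilon z$. By Lemma VII.2, either $8D_{b,z}\ge\varepsilon z$ or $V(g)\ge\delta z$. Since $z\ge w(g)$ and $z\ge m_b(u(g_2))$, either case gives (10).

Integrate (10) over $g$. The first term on the right integrates to $\frac12\int w(g)\,dg$, which is finite and can be subtracted. Hence

$$\int_0^\infty W(g)\,dg\le2\int_0^\infty\sum_zz\,\mathbf 1\big(8D_{b,z}\ge\varepsilon z\big)\,dg+\frac2\delta U(t).$$

By Lemma VI.7, the first term on the right has expectation $\lesssim\mathcal L$.

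Let $\tau_n$ be the earlier of $\bar t$ and the time at which the accumulated cost reaches $n$. Choose $\eta=\delta/(384K^4)$. The event $\{t<\tau_n\}$ is known at time $t$, so (1) and Lemma VII.3 give

$$\mathbf E\int_0^{\tau_n}H(t)\,dt\le\frac12\,\mathbf E\int_0^{\tau_n}H(t)\,dt+C'_p\,\bar t\,\mathcal L,$$

where $C'_p$ depends only on $p$. The left side is at most $n$, so we may rearrange. Letting $n\to\infty$ proves the theorem with $C_p=2C'_p$. ∎

## VIII. Small Constants in the Multiclass M/M/1

We now prove Theorem V.2. The policy rounds the generalized $c\mu$ priority and breaks ties by the classical earliest-deadline-first rule.

Let $\kappa=M^p$. Draw $\xi$ uniformly from $[0,1]$ once, and define levels $h_n=\kappa^{n+\xi}$ for $n\in\mathbb Z$. A job is *at level $n$* if its priority $c_j(a)\mu_j$ lies in $(h_n,h_{n+1}]$. Its *deadline* is the time, possibly infinite, at which it would move to level $n+1$.

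**Policy.** Among the jobs at the highest occupied level, serve the one with the earliest deadline, breaking ties by arrival order.

*Proof of Theorem V.2.* Fix $\xi$, $t$, and $n$. Let $d_j(g)=\sup\{a\ge0:c_j(a)\mu_j\le g\}$, with $\sup\emptyset=0$. By (A1), $d_j(s^pg)\ge s\,d_j(g)$ for $s\ge1$.

Say that job $j$ is *released* at age $d_j(h_n)$. Call it *due* if its age at time $t$ exceeds $d_j(h_{n+1})$. Then $W(h_{n+1})$ is the remaining work of due jobs.

Before time $t$, whenever a released due job is present, the policy serves such a job. Indeed, every job above level $n$ is released and due, and at level $n$ the due jobs have the earliest deadlines. Therefore

$$W(h_{n+1})\le\sup_{u\ge0}\big(\text{total size of due jobs released in }[t-u,t]\;-\;u\big).\tag{11}$$

Including the fictitious arrivals only increases the right side. Each release time is an arrival time shifted by an amount that depends only on that job. By the displacement theorem, the releases form a Poisson process with the same law as the arrivals, except that jobs with $d_j(h_n)=\infty$ are absent.

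Let $\zeta=(1-1/M)^p$. A job released at time $t-v$ is due only if

$$v>d_j(h_{n+1})-d_j(h_n)\ge(1-1/M)\,d_j(h_{n+1})\ge d_j(\zeta h_{n+1}).$$

Such a job would be counted by $Z_{\zeta h_{n+1}}$ if it had arrived at its release time. So (11) gives $\mathbf E[W(h_{n+1})\mid\xi]\le L(\zeta h_{n+1})$.

Since $W(g)$ is nonincreasing in $g$, equation (1) yields

$$\mathbf E[H(t)]\le\int_0^1\sum_n(\kappa-1)\,h_n\,L(\zeta h_n)\,d\xi=\frac{\kappa-1}{\zeta\ln\kappa}\,\mathcal L.\qquad∎$$

## IX. Conclusion

Gittins remains within a constant factor of optimal in the preemptive M/G/1 when holding costs grow polynomially with age. The factor is uniform over loads, job models, and batch distributions. As a special case, the generalized $c\mu$ rule has a guarantee at every load in the multiclass M/M/1.

Several questions remain. The best constant for Gittins is unknown even for quadratic costs, and our upper bound is far above the lower bound of Example V.3. We have not treated two features allowed in [1], namely nonpreemptible states and holding costs that rise because of service. Finally, our growth condition excludes holding costs that jump at a deadline. Example V.3 shows that Gittins has no bounded ratio without a growth condition, and it is open whether a lookahead rule such as those of [4, 6] has one.
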